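\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\def\ul{\underline}
\def\ot{\otimes}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Mat}{{\sf Mat}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}

\begin{document}

\title[A homogeneity theorem for the prime radical]{A homogeneity theorem for the prime radical of graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

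\begin{abstract}
We determine the semigroups $S$ for which the prime radical of every $S$-graded ring is homogeneous. A group has this property exactly when it is torsion-free; in that case graded prime rings are prime and central idempotents have trivial degree. For algebras over a field of characteristic zero, the prime radical is homogeneous for every grading by a cancellative semigroup.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A grading on a ring is useful to the extent that questions about arbitrary elements can be reduced to questions about homogeneous ones. Primeness and semiprimeness are the first test cases. If a ring $R$ is graded by an ordered group and $aRb=0$, then the leading terms of $a$ and $b$ satisfy the same relation. It follows that $R$ is prime as soon as it is graded prime, and that the minimal prime ideals and the prime radical of $R$ are homogeneous. For gradings by a cyclic group of order $p$ all of this fails, as its group algebra in characteristic $p$ shows.

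This leads to the problem of describing the groups, and more generally the semigroups, for which the prime radical of every graded ring is homogeneous; we refer to \cite{Kel} for background on homogeneity problems for radicals. Jespers, Krempa and Puczy{\l}owski \cite{JKP} obtained a positive answer for unique product semigroups, where a uniquely represented product takes over the role of the leading term. The analogous problem for the upper nil radical was raised by Smoktunowicz \cite{Smo}. It was solved for commutative semigroups by Mazurek, Nielsen and Ziembowski \cite{MNZ}, who also treated other radicals and identified non-cancellativity and torsion as obstructions. However, there exist torsion-free groups without the unique product property \cite{RS,Pro}, so that these results leave a gap already for groups.

A second line of research allows any group, but restricts the grading. Prime and semiprime group algebras were characterized by Connell \cite{Con} and Passman \cite{Pas62} in terms of finite normal subgroups. The $\Delta$-method behind these theorems was extended to crossed products \cite{MP}, to strongly graded rings \cite{Pas84} and more recently to nearly epsilon-strongly graded rings \cite{LLOW}, while semigroup algebras of cancellative semigroups were treated by Okni\'nski \cite{Okn}. In all these cases the ring is known in advance to have many nonzero products of homogeneous elements. For an arbitrary grading there is no such information: most homogeneous components can vanish, including the one of trivial degree. Arbitrary gradings by \emph{finite} groups are well understood thanks to the duality theory of Cohen and Montgomery \cite{CM}. To our knowledge, it has remained open whether the prime radical of a ring graded by a torsion-free group is homogeneous.

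In this paper we solve the problem for all semigroups. Let us call an integer $d\geq 2$ a \emph{torsion order} of a semigroup $S$ if there are $d$-element subsets $F_0,F_1,\ldots$ and elements $s_0,s_1,\ldots$ of $S$ such that $F_{n+1}=F_ns_nF_n$. For a group, these are just the orders of its nontrivial finite subgroups. We prove in Theorem~\ref{th:main} that \emph{the prime radical of every $S$-graded ring is homogeneous if and only if $S$ is cancellative and has no torsion orders}, and that the same condition characterizes the semigroups for which graded prime rings are prime. For algebras over a fixed field, only the torsion orders that are divisible by the characteristic have to be excluded (see Theorem~\ref{th:field}). In particular, in characteristic zero the prime radical is homogeneous for every group grading.

The necessity of these conditions is shown by two examples in Section~\ref{se:prelim}. Our main tool for the converse is developed in Section~\ref{se:limit}. We start from an infinite product $er_1er_2e\cdots$ of homogeneous elements and substitute other homogeneous elements for some widely separated occurrences of $e$. The relations that hold for almost all choices of positions define a new algebra, graded by a new monoid. We interpret ``almost all'' by means of an idempotent ultrafilter, as in the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}); this allows us to carry torsion orders of the new monoid back to $S$. In Section~\ref{se:main} we apply this construction to a relation $aRb=0$ until the number of homogeneous components of $a$ and $b$ cannot be decreased any more. At that point the grading monoid embeds in a group whose center has finite index (see Lemma~\ref{le:centralbyfinite}), and one can finish with leading terms and the theorem of Cohen and Montgomery.

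Two further results on group gradings are given in Section~\ref{se:groups}. Theorem~\ref{th:nilpotent} shows that the sum of all nilpotent ideals is homogeneous as well, with a uniform bound on the indices of nilpotency. Corollary~\ref{co:idempotent} states that the central idempotents of a ring graded by a torsion-free group have trivial degree. Such idempotents were studied by \"Oinert \cite{Oin} under additional hypotheses on the grading. Some questions that our method leaves open are collected at the end.

\subsection*{Notational conventions}
Rings and algebras are associative, but need not have a unit. Unless it is specified to be a field, $k$ denotes a nonzero commutative unital ring; taking $k=\Z$, statements about $k$-algebras apply to all rings. The prime radical of $R$, that is, the intersection of its prime ideals, is denoted by $\beta(R)$. It is a nil ideal, and it is the smallest ideal with semiprime quotient. Prime ideals of a $k$-algebra are automatically $k$-submodules.

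We put $\N=\{1,2,\ldots\}$ and write $\nu(n)$ for the exponent of $2$ in $n\in\N$. For finite sets $X,X'\subseteq\N$, the notation $X<X'$ means that each element of $X$ is smaller than each element of $X'$.

\section{Graded rings and torsion in semigroups}\label{se:prelim}

We first fix the terminology on graded rings and introduce torsion orders. We then show how a failure of cancellation, or a torsion order, gives rise to an inhomogeneous prime radical.

\subsection{Graded prime and graded semiprime algebras}

Let $S$ be a semigroup. An \emph{$S$-graded $k$-algebra} is a $k$-algebra with a decomposition $R=\bigoplus_{s\in S}R_s$ into $k$-submodules such that $R_sR_t\subseteq R_{st}$. By the \emph{components} of $a\in R$ we always mean its nonzero homogeneous components. An ideal is \emph{homogeneous} if it contains the components of its elements, and $I_\gr$ denotes the largest homogeneous ideal contained in an ideal $I$.

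\begin{definition}
A graded algebra $R$ is \emph{graded semiprime} if $aRa\neq0$ for every nonzero homogeneous $a\in R$. It is \emph{graded prime} if $R\neq 0$ and $aRb\neq0$ for all nonzero homogeneous $a,b\in R$.
\end{definition}

Omitting the word ``homogeneous'' gives the usual notions of semiprime and prime ring. It is immediate that $R/P_\gr$ is graded prime for every prime ideal $P$, and that $R/\beta(R)_\gr$ is graded semiprime. For finite groups, we will rely on the following result.

\begin{theorem}[{\cite[Section 5]{CM}}]\label{th:CM}
Let $B$ be a unital ring graded by a finite group $N$. If $B$ is graded semiprime and has no additive $|N|$-torsion, then $B$ is semiprime.
\end{theorem}

\subsection{Torsion orders}

\begin{definition}\label{def:torsion}
An integer $d\geq2$ is a \emph{torsion order} of a semigroup $S$ if there exist subsets $F_n\subseteq S$ and elements $s_n\in S$ such that
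\[|F_n|=d\qquad\text{and}\qquad F_{n+1}=F_ns_nF_n\qquad\text{for all } n\geq0.\]
\end{definition}

\begin{lemma}\label{le:group}
Let $G$ be a group. If there are subsets $E,E'\subseteq G$ and $g\in G$ with $|E|=|E'|=|EgE'|=d\in\N$, then $G$ has a subgroup of order $d$. The torsion orders of $G$ are exactly the orders of its nontrivial finite subgroups.
\end{lemma}
\begin{proof}
We have $xgE'=EgE'$ for every $x\in E$. Hence the stabilizer of the set $gE'$ under left multiplication contains $E^{-1}E$, and so it has at least $d$ elements. It acts freely on $gE'$, so it has at most $d$ elements. Conversely, given a finite subgroup $N$, take $F_n=N$ and $s_n=1$.
\end{proof}

\begin{examples}
\begin{enumerate}[(i)]
\item Subsemigroups of torsion-free groups have no torsion orders.
\item Unique product semigroups have no torsion orders. Indeed, they are cancellative, so $|FsF|=|F|=d$ forces every element of $(Fs)F$ to have $d$ representations as a product of an element of $Fs$ and an element of $F$.
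\end{enumerate}
\end{examples}

\subsection{Two sources of inhomogeneous radicals}

In this subsection $k$ is a field. The first obstruction is of a familiar kind (compare \cite{MNZ}).

\begin{example}\label{ex:cancel}
Suppose that $sg=sg'$ in $S$, with $g\neq g'$. Let $R$ be the non-unital $k$-algebra with generators $x,y,z$ of degrees $g,g',s$ and homogeneous relations
\[x^2=xy=yx=y^2=0,\qquad zx=zy.\]
Then $R(x-y)=0$, so $x-y\in\beta(R)$. On the other hand, $x,y\mapsto E_{12}$ and $z\mapsto E_{21}$ defines a surjection $R\to\Mat_{2\times2}(k)$, so $x\notin\beta(R)$. Hence $\beta(R)$ is not homogeneous. A failure of right cancellation is treated symmetrically.
\end{example}

\begin{example}\label{ex:torsion}
Suppose that $S$ is cancellative and has a torsion order $d$ which is zero in $k$. Take $F_n$ and $s_n$ as in Definition~\ref{def:torsion}. Define words in the letters $y,z_0,z_1,\ldots$ by
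\[w_0=y,\qquad w_{n+1}=w_nz_nw_n,\]
and call a nonempty word \emph{allowed} if it is a factor of some $w_n$. Let $M$ be the algebra that has the allowed words as a basis, the product of two of them being their concatenation if this is allowed, and zero otherwise.

The algebra $M$ is prime. Indeed, let $u$ and $v$ be words of maximal length occurring in nonzero elements $f$ and $f'$ respectively. Both are factors of some $w_n$, so $uwv$ is a factor of $w_{n+1}$ for some allowed $w$. By maximality of the lengths, $uwv$ has a nonzero coefficient in $fwf'$.

For an allowed word $u$, let $D(u)\subseteq S$ be the product set obtained by substituting $F_0$ for $y$ and $\{s_n\}$ for $z_n$. Then $D(w_n)=F_n$, so cancellativity gives $|D(u)|=d$ whenever $y$ occurs in $u$. Consider the subalgebra
\[R=\mathrm{span}\{u\ot g\mid u\text{ allowed},\ g\in D(u)\}\subseteq M\ot kS,\]
graded by $\deg(u\ot g)=g$. The surjection $R\to M$, $u\ot g\mapsto u$, is injective on each $R_g$. So its kernel $P$ is a prime ideal without nonzero homogeneous elements; it is spanned by the elements $v\ot(g-g')$ with $g,g'\in D(v)$.

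If $y$ occurs in $u$, put $\sigma(u)=\sum_{g\in D(u)}u\ot g$. For $g\in D(v)$, the product $\sigma(u)(v\ot g)$ equals $\sigma(uv)$ if $uv$ is allowed, and zero otherwise. It follows that $\sigma(u)P=0$, and that $\sigma(y)R$ is spanned by elements $\sigma(u)$. Since $d=0$ in $k$, we have $\sigma(y)\in P$ and therefore $\sigma(y)R\sigma(y)=0$. Thus $0\neq\beta(R)\subseteq P$, and $\beta(R)$ is not homogeneous.
\end{example}

\section{The limit of a graded algebra along an infinite product}\label{se:limit}

Throughout this section we fix
\begin{itemize}
\item a cancellative semigroup $S$ and an $S$-graded $k$-algebra $R$;
\item a finite set $L$ of nonzero homogeneous elements of $R$, and an element $e\in L$;
\item a sequence $(r_n)_{n\in\N}$ of nonzero homogeneous elements of $R$.
\end{itemize}
We think of $n\in\N$ as the position of the $n$-th copy of $e$ in the formal product $er_1er_2e\cdots$. Out of these data we construct a cancellative monoid $T$ and a $T$-graded algebra $\bar R$.

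We also fix, for the rest of the paper, an idempotent ultrafilter $\Uu$ on $(\N,+)$. Such an ultrafilter exists and has the following properties, see \cite[Corollary 2.6, Lemmas 4.14 and 6.6]{HS}.
\begin{enumerate}[(U1)]
\item\label{U1} $\Uu$ is non-principal and contains $2^j\N$ for every $j$.
\item\label{U2} Every $Y\in\Uu$ has a subset $Y^\star\in\Uu$ such that $\{h\in\N\mid n+h\in Y^\star\}\in\Uu$ for all $n\in Y^\star$.
\end{enumerate}
A property of $\ell$-element sets $X=\{n_1<\cdots<n_\ell\}$ is said to hold \emph{for almost all $X$} if for $\Uu$-almost all $n_1$, for $\Uu$-almost all $n_2$, \ldots, for $\Uu$-almost all $n_\ell$, it holds for $X$. This defines an ultrafilter on the set of $\ell$-element subsets of $\N$.

\subsection{Recurrent elements and the limit monoid}

A \emph{labelling} is a map $\lambda:\N\to L$ with $\lambda(n)=e$ for all but finitely many $n$. For $m\leq n$ we put
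\[d_\lambda(m,n)=\deg\lambda(m)\cdot\deg r_m\cdot\deg\lambda(m+1)\cdots\deg r_{n-1}\cdot\deg\lambda(n)\in S.\]
Write $\lambda\sim\mu$ if $d_\lambda(1,n)=d_\mu(1,n)$ for all large $n$. If $\lambda$ and $\mu$ agree outside the interval $[m,n]$, then by cancellativity
\begin{equation}\label{eq:local}
\lambda\sim\mu\quad\Longleftrightarrow\quad d_\lambda(m,n)=d_\mu(m,n).
\end{equation}

Let $W$ be the free monoid on letters $x_c$, $c\in L$. Given a nonempty word $u=x_{c_1}\cdots x_{c_\ell}$ and a set $X=\{n_1<\cdots<n_\ell\}$, let $\lambda=\lambda_{u,X}$ be the labelling with value $c_i$ at $n_i$ and value $e$ elsewhere. We define
\[\delta_X(u)=d_\lambda(n_1,n_\ell),\qquad u(X)=\lambda(n_1)\,r_{n_1}\,\lambda(n_1+1)\cdots r_{n_\ell-1}\,\lambda(n_\ell)\in R_{\delta_X(u)}.\]
For $m<n$, write $q(m,n)=r_mer_{m+1}\cdots er_{n-1}\in R$, and let $\gamma(m,n)\in S$ be the product of the degrees of these factors. If $X<X'$, $m=\max X$ and $n=\min X'$, then
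\begin{equation}\label{eq:concat}
(uv)(X\cup X')=u(X)\,q(m,n)\,v(X'),\qquad \delta_{X\cup X'}(uv)=\delta_X(u)\,\gamma(m,n)\,\delta_{X'}(v).
\end{equation}

\begin{definition}
An element $c\in L$ is \emph{recurrent} if there is a set $Y_c\in\Uu$ such that the labellings $\lambda_{x_c,\{n\}}$, $n\in Y_c$, are all equivalent.
\end{definition}

Clearly $e$ is recurrent. Let $L_0$ be the set of recurrent elements, let $W_0\subseteq W$ be the free monoid on the corresponding letters, and put $Y=\bigcap_{c\in L_0}Y_c\in\Uu$.

\begin{lemma}\label{le:move}
Let $u'\in W$ and $u''\in W_0$, and fix a set $X'$ of positions for $u'$ (empty if $u'$ is empty). Then the equivalence class of $\lambda_{u'u'',X'\cup X''}$ is the same for all sets $X''\subseteq Y$ of positions for $u''$ with $X'<X''$.
\end{lemma}
\begin{proof}
Suppose that a labelling has the value $c\in L_0$ at $m\in Y$ and the value $e$ at $m+1,\ldots,n$, where $n\in Y$. Interchanging the values at $m$ and $n$ gives an equivalent labelling, as one sees by applying \eqref{eq:local} first to $\lambda_{x_c,\{m\}}\sim\lambda_{x_c,\{n\}}$ and then to the two labellings at hand. By such moves, starting with the last letter, any two choices of $X''$ can be moved to a common subset of $Y$ lying to the right of both.
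\end{proof}

For nonempty words $u,v\in W_0$ of the same length $\ell$, it follows from Lemma~\ref{le:move} and \eqref{eq:local} that the equality $\delta_X(u)=\delta_X(v)$ holds either for all $\ell$-element sets $X\subseteq Y$ or for none of them. In the first case we write $u\equiv v$. The empty word is only equivalent to itself.

\begin{lemma}\label{le:monoid}
The relation $\equiv$ is a congruence on $W_0$, and $T=W_0/{\equiv}$ is a cancellative monoid in which the class of $x_e$ is central.
\end{lemma}
\begin{proof}
By \eqref{eq:concat} and cancellativity of $S$, each of the conditions $wu\equiv wv$ and $uw\equiv vw$ is equivalent to $u\equiv v$. For $c\in L_0$ and $m<n$ in $Y$, the equivalence $\lambda_{x_c,\{m\}}\sim\lambda_{x_c,\{n\}}$ means that
\begin{equation}\label{eq:commute}
\deg c\cdot\gamma(m,n)\cdot\deg e=\deg e\cdot\gamma(m,n)\cdot\deg c,
\end{equation}
that is, $x_cx_e\equiv x_ex_c$.
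\end{proof}

We call $T$ the \emph{limit monoid}. Its elements have a well-defined length, and for each $\ell$-element set $X\subseteq Y$ we can view $\delta_X$ as an \emph{injective} map from the elements of length $\ell$ in $T$ to $S$.

The next lemma says that recurrent words can be separated from all other words by their degrees.

\begin{lemma}\label{le:separate}
Let $u\in W$ and $v\in W_0$ have the same length $\ell\geq1$. If $\delta_X(u)=\delta_X(v)$ for almost all $X$, then $u\in W_0$.
\end{lemma}
\begin{proof}
Suppose not, and write $u=u'x_cu''$ with $c\notin L_0$ and $u''\in W_0$. For almost all $X$ we have both $X\subseteq Y$ and $\lambda_{u,X}\sim\lambda_{v,X}$. Hence we can fix a set $X'\subseteq Y$ of positions for $u'$ and a set $Y'\in\Uu$ such that each $n\in Y'$ occurs in a set
\[X_n=X'\cup\{n\}\cup X''_n\subseteq Y,\qquad X'<\{n\}<X''_n,\]
with $\lambda_{u,X_n}\sim\lambda_{v,X_n}$. Take $m<n$ in $Y'$, and a set $X''\subseteq Y$ of positions for $u''$ with $\{n\}<X''$. By Lemma~\ref{le:move},
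\[\lambda_{u,X'\cup\{m\}\cup X''}\sim\lambda_{u,X_m}\sim\lambda_{v,X_m}\sim\lambda_{v,X_n}\sim\lambda_{u,X_n}\sim\lambda_{u,X'\cup\{n\}\cup X''}.\]
The two outer labellings agree outside $[m,n]$, and on this interval they coincide with $\lambda_{x_c,\{m\}}$ and $\lambda_{x_c,\{n\}}$ respectively. So the latter are equivalent by \eqref{eq:local}. This shows that $c$ is recurrent, a contradiction.
\end{proof}

\subsection{The limit algebra}

We extend $u\mapsto u(X)$ linearly to the part of length $\ell=|X|$ of the free algebra $kW$. For $\ell\geq1$, let $K_\ell$ be the set of all $f$ in this part such that $f(X)=0$ for almost all $X$. By \eqref{eq:concat}, $K=\bigoplus_{\ell\geq1}K_\ell$ is an ideal of $kW$. The \emph{limit algebra} is the unital $k$-algebra
\[\bar R=kW_0/(K\cap kW_0).\]
For $c\in L_0$, the class of $x_c$ is denoted by $\bar c$. More generally, if all components of $a\in R$ lie in $L$, then $\bar a$ denotes the sum of the elements $\bar c$, where $c$ runs over the \emph{recurrent} components of $a$.

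\begin{proposition}\label{pr:limit}
\begin{enumerate}[(i)]
\item The algebra $\bar R$ is $T$-graded, the degree of a word being its class in $T$.
\item If all components of $a$ lie in $L$, then the components of $\bar a$ are the elements $\bar c$, where $c$ is a recurrent component of $a$.
\item If all components of $a_1,\ldots,a_n$ lie in $L$ and $a_1Ra_2\cdots Ra_n=0$, then $\bar a_1\bar R\bar a_2\cdots\bar R\bar a_n=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f\in K_\ell$. For $\tau\in T$ of length $\ell$, let $f_\tau$ be the sum of those terms of $f$ whose words lie in $W_0$ and have class $\tau$. There are only finitely many words of length $\ell$. So by Lemma~\ref{le:separate}, almost all $X$ have the following properties: $X\subseteq Y$, $f(X)=0$, and $\delta_X(u)\neq\delta_X(v)$ for all $u\in W\setminus W_0$ and $v\in W_0$ of length $\ell$. For such $X$, the element $f_\tau(X)$ is the projection of $f(X)$ on $R_{\delta_X(\tau)}$, and hence is zero. We conclude that $f_\tau\in K$.

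This proves (i). It also shows that $K$ is preserved by the algebra map $\kappa:kW\to kW_0$ which fixes the recurrent letters and sends the others to zero, because $\kappa(f)=\sum_\tau f_\tau$.

Statement (ii) holds since $x_c(\{n\})=c\neq0$ and $\delta_{\{n\}}(x_c)=\deg c$ for all $n$.

For (iii), let $y_i\in kW$ be the sum of the letters $x_c$ over all components $c$ of $a_i$. Let $w_1,\ldots,w_{n-1}\in W_0$, possibly empty, and put $f=y_1w_1y_2\cdots w_{n-1}y_n$. By \eqref{eq:concat}, $f(X)\in a_1Ra_2\cdots Ra_n=0$ for every $X$. So $f\in K$, and hence $\kappa(f)\in K$, which is the required relation.
\end{proof}

\subsection{Torsion in the limit monoid}

We say that $(r_n)$ is a \emph{doubling sequence} if $r_n$ only depends on $\nu(n)$.

\begin{proposition}\label{pr:torsion}
Suppose that $(r_n)$ is a doubling sequence, or that $S$ is a group. Then every torsion order of $T$ is a torsion order of $S$.
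\end{proposition}
\begin{proof}
Let $F_n\subseteq T$ and $s_n\in T$ be as in Definition~\ref{def:torsion}, with $|F_n|=d$. If $j$ different lengths occur in $F_n$, then at least $2j-1$ occur in $F_{n+1}$. As these numbers are bounded by $d$, all elements of $F_n$ have the same length $\ell_n$, and $\ell_n\geq1$ because $d\geq2$. Let $X,X',X''\subseteq Y$ be sets which follow each other in this order, with $|X|=|X''|=\ell_n$ and with $|X'|$ equal to the length of $s_n$. By \eqref{eq:concat} there is an $s\in S$ such that
\begin{equation}\label{eq:double}
\delta_{X\cup X'\cup X''}(F_{n+1})=\delta_X(F_n)\,s\,\delta_{X''}(F_n),
\end{equation}
and each of the three images in this formula has $d$ elements. If $S$ is a group, the result now follows from Lemma~\ref{le:group}.

Suppose that $(r_n)$ is a doubling sequence, and take $Y^\star\subseteq Y$ as in \ref{U2}. We construct sets $X_n\subseteq Y^\star$ with $|X_n|=\ell_n$, starting from an arbitrary $X_0$. Given $X_n$, choose $X'\subseteq Y^\star$ with $X_n<X'$ and with $|X'|$ equal to the length of $s_n$. Let $2^j>\max(X_n\cup X')$. By \ref{U1} and \ref{U2} there is an $h\in2^j\N$ such that $X_n+h\subseteq Y^\star$. Put
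\[X_{n+1}=X_n\cup X'\cup(X_n+h).\]
For $1\leq i<2^j$ we have $\nu(i+h)=\nu(i)$, so $r_{i+h}=r_i$. Therefore $\delta_{X_n+h}=\delta_{X_n}$. By \eqref{eq:double}, the sets $\delta_{X_n}(F_n)$ show that $d$ is a torsion order of $S$.
\end{proof}

\section{Homogeneity of the prime radical}\label{se:main}

\subsection{Reduction to a finite group}

The following notion records what is left of a relation $aRb=0$ after passing to the limit algebra.

\begin{definition}\label{def:reduced}
A \emph{reduced relation} $(T,R,a,b,e)$ consists of a cancellative monoid $T$, a unital $T$-graded $k$-algebra $R$ with $1\in R_1$, elements $a,b\in R$ with $aRb=0$, and a common component $e$ of $a$ and $b$, such that the set $L$ of all components of $a$ and of $b$ satisfies:
\begin{enumerate}[(R1)]
\item\label{R1} every product of elements of $L$ is nonzero;
\item\label{R2} the degrees of the elements of $L$ generate $T$, and $\deg e$ is central in $T$;
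\item\label{R3} there is a monoid morphism $T\to(\Z,+)$ sending each of these degrees to $1$.
\end{enumerate}
Its \emph{size} is $|L|$, and it is \emph{symmetric} if $a=b$.
\end{definition}

\begin{lemma}\label{le:derive}
Let $R$ be graded by a cancellative semigroup $S$, let $aRb=0$, and let $e$ be a common component of $a$ and $b$. Let $L$ be the set of all components of $a$ and of $b$, and let $(r_n)$ be a doubling sequence such that
\begin{equation}\label{eq:nonzero}
c_1r_1c_2\cdots r_{n-1}c_n\neq0\qquad\text{for all } n\in\N\text{ and } c_1,\ldots,c_n\in L.
\end{equation}
Then $(T,\bar R,\bar a,\bar b,\bar e)$ is a reduced relation of size at most $|L_0|$, which is symmetric if $a=b$. Every torsion order of $T$ is a torsion order of $S$.
\end{lemma}
\begin{proof}
Each $u(X)$ is a factor of a product as in \eqref{eq:nonzero}, so no word lies in $K$. This gives \ref{R1}. The length gives \ref{R3}, and the other assertions are contained in Lemma~\ref{le:monoid} and Propositions~\ref{pr:limit} and~\ref{pr:torsion}.
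\end{proof}

To get started, we combine two classical devices: elements of minimal support and $m$-sequences.

\begin{lemma}\label{le:start}
Let $R$ be a $k$-algebra graded by a cancellative semigroup $S$.
\begin{enumerate}[(i)]
\item If $R$ is graded prime but not prime, then there is a reduced relation such that all torsion orders of its monoid are torsion orders of $S$.
\item If $R$ is graded semiprime but not semiprime, then there is a symmetric reduced relation with the same property.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), choose nonzero $a,b$ with $aRb=0$ such that the number of components of $a$ plus the number of components of $b$ is minimal. Take components $a_0$ of $a$ and $b_0$ of $b$, and a homogeneous $t$ with $e=a_0tb_0\neq0$. By cancellativity, $e$ is a component of both $atb_0$ and $a_0tb$, and these two elements again form a minimal pair. So we may assume that $a$ and $b$ have a common component $e$. In case (ii), choose $a\neq0$ with $aRa=0$ and with a minimal number of components, put $b=a$, and let $e$ be any component of $a$.

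Let $L$ be the set of components of $a$ and of $b$. We claim that
\begin{equation}\label{eq:rigid}
uev\neq0\quad\Longrightarrow\quad ucv\neq0\qquad\text{for all }c\in L,
\end{equation}
where each of $u,v$ is a homogeneous element or is absent. Say that $c$ is a component of $a$. By cancellativity, $uev$ is a component of $uav$, so $uav\neq0$. Moreover $(uav)Rb=0$, and in case (ii) also $(uav)R(uav)=0$. If $ucv=0$, then $uav$ has fewer components than $a$, contradicting minimality. The argument for a component of $b$ is the same.

In both cases $R$ is graded semiprime. So we can put $e_0=e$ and choose homogeneous elements $t_j$ such that $e_{j+1}=e_jt_je_j\neq0$ for all $j\geq0$. With $r_n=t_{\nu(n)}$ we have
\[e_j=er_1er_2\cdots r_{2^j-1}e.\]
Replacing the copies of $e$ one at a time and using \eqref{eq:rigid}, we obtain \eqref{eq:nonzero}. Now apply Lemma~\ref{le:derive}.
\end{proof}

Fix a cancellative semigroup $S$. Let $\Dd$ be either the class of all reduced relations whose monoid has only torsion orders of $S$ as torsion orders, or the subclass of the symmetric ones.

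\begin{lemma}\label{le:centralbyfinite}
Let $(T,R,a,b,e)$ have minimal size in $\Dd$, and let $Z$ be the center of $T$. Then the monoid of fractions $H=TZ^{-1}$ is a finitely generated group whose center has finite index.
\end{lemma}
\begin{proof}
Let $t_0,t_1,\ldots$ be any sequence in $T$. By \ref{R2}, each $t_j$ is the degree of a (possibly empty) product $m_j$ of elements of $L$. By \ref{R1}, the doubling sequence $r_n=m_{\nu(n)}$ satisfies \eqref{eq:nonzero}. Lemma~\ref{le:derive}, applied to the $T$-graded algebra $R$, produces a member of $\Dd$ of size at most $|L_0|$. By minimality $L_0=L$. Hence for $m<n$ in $Y$, the identity \eqref{eq:commute} holds in $T$ for all $c\in L$. Since $\deg e$ is central and can be cancelled, we obtain:
\begin{equation}\label{eq:central}
\text{there exist $m<n$ in $\N$ such that }\ t_{\nu(m)}t_{\nu(m+1)}\cdots t_{\nu(n-1)}\in Z.
\end{equation}

Applied to a constant sequence, \eqref{eq:central} shows that every element of $T$ has a central power. Hence $H$ is a group. It contains $T$, because $T$ is cancellative, and it is finitely generated by \ref{R2}. The subgroup $C=ZZ^{-1}$ is central in $H$, and the map $T\to H/C$ is surjective.

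Suppose that $H/C$ is infinite. For a sequence $(t_j)$, let $p_n$ be the image of $t_{\nu(1)}\cdots t_{\nu(n)}$ in $H/C$, with $p_0=1$. The elements $p_i$ with $i<2^j$ only depend on $t_0,\ldots,t_{j-1}$, and
\[p_{2^j+i}=p_{2^j-1}\,(t_jC)\,p_i\qquad\text{for }0\leq i<2^j.\]
We can therefore choose the $t_j$ inductively in such a way that $t_jC$ differs from the finitely many elements $p_{2^j-1}^{-1}\,p_{i'}\,p_i^{-1}$ with $0\leq i,i'<2^j$. Then all $p_n$ are distinct. But \eqref{eq:central} gives $p_{m-1}=p_{n-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:key}
Let $R$ be a $k$-algebra graded by a cancellative semigroup $S$.
\begin{enumerate}[(i)]
\item If $S$ has no torsion orders and $R$ is graded prime, then $R$ is prime.
\item If all torsion orders of $S$ are invertible in $k$ and $R$ is graded semiprime, then $R$ is semiprime.
\item If all torsion orders of $S$ are invertible in $k$, then $\beta(R)$ is homogeneous.
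\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that (i) or (ii) fails, and let $\Dd$ be the corresponding class, consisting of symmetric relations in case (ii). It is nonempty by Lemma~\ref{le:start}. Take a member $(T,R',a,b,e)$ of minimal size, and let $Z$ and $H$ be as in Lemma~\ref{le:centralbyfinite}. By Schur's theorem, a group whose center has finite index has a finite commutator subgroup (see \cite[10.1.4]{Rob}). As $H$ is finitely generated, the preimage $N$ of the torsion subgroup of $H/[H,H]$ is a finite normal subgroup of $H$, and $H/N$ is free abelian.

Choose $z\in Z$ such that $Nz\subseteq T$. The subsets $F_n=Nz^{2^n}$ of $T$ satisfy $F_{n+1}=F_n\cdot1\cdot F_n$. So either $N$ is trivial, or $|N|$ is a torsion order of $T$ and hence of $S$.

Fix a total group order on $H/N$. Let $a^+$ be the sum of those components of $a$ whose degree has the largest image in $H/N$, and define $b^+$ similarly. For homogeneous $r\in R'$, the terms of $arb-a^+rb^+$ have strictly smaller degree in $H/N$ than those of $a^+rb^+$. Therefore
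\[a^+R'b^+=0.\]

$\ul{(i)}$. Here $N$ is trivial, so $a^+$ and $b^+$ belong to $L$. Then $a^+b^+=0$ contradicts \ref{R1}.

$\ul{(ii)}$. Here $a^+=b^+$ and $|N|$ is invertible in $k$. Let $c$ be a component of $a^+$, and choose $j\geq1$ such that $g=(\deg c)^j$ is central in $H$. The element $y=a^+c^{j-1}$ satisfies $yR'y=0$. By \ref{R1} it is nonzero, and its components are products of elements of $L$ with distinct degrees in $Ng$. Let $B$ be the unital subalgebra of $R'$ generated by these components. By \ref{R3}, $g$ has infinite order, so $N$ and $g$ generate the direct product $N\times\langle g\rangle$. Projecting on the first factor, we obtain an $N$-grading on $B$ for which $y$ has the same components as before.

Let $\Sigma$ be the multiplicative monoid generated by the components of $y$. Since $0\notin\Sigma$, there is an $N$-homogeneous ideal $I$ of $B$ which is maximal with respect to $I\cap\Sigma=\emptyset$. Every strictly larger homogeneous ideal meets $\Sigma$, so its square is not contained in $I$. Hence $B/I$ is graded semiprime, and it is semiprime by Theorem~\ref{th:CM}. However, $y\notin I$ because the components of $y$ lie in $\Sigma$, whereas $yBy=0$. This is a contradiction.

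$\ul{(iii)}$. By (ii), $R/\beta(R)_\gr$ is semiprime, so $\beta(R)=\beta(R)_\gr$.
\end{proof}

\subsection{The characterization theorems}

\begin{theorem}\label{th:main}
For a semigroup $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item every graded prime $S$-graded ring is prime;
\item the minimal prime ideals of every $S$-graded ring are homogeneous;
\item the prime radical of every $S$-graded ring is homogeneous;
\item $S$ is cancellative and has no torsion orders.
\end{enumerate}
A group satisfies these conditions if and only if it is torsion-free.
\end{theorem}
\begin{proof}
$\ul{(i)\Rightarrow(ii)}$. If $P$ is a prime ideal, then $R/P_\gr$ is graded prime, so $P_\gr$ is a prime ideal. If $P$ is minimal, it follows that $P=P_\gr$.

$\ul{(ii)\Rightarrow(iii)}$. The prime radical is the intersection of the minimal prime ideals.

$\ul{(iii)\Rightarrow(iv)}$. The semigroup is cancellative by Example~\ref{ex:cancel}. If it had a torsion order $d$, then Example~\ref{ex:torsion}, over a field whose characteristic is a prime divisor of $d$, would contradict (iii).

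$\ul{(iv)\Rightarrow(i)}$. This is Proposition~\ref{pr:key}(i) for $k=\Z$.

The statement about groups follows from Lemma~\ref{le:group}.
\end{proof}

\begin{theorem}\label{th:field}
Let $k$ be a field and $S$ a semigroup. The prime radical of every $S$-graded $k$-algebra is homogeneous if and only if $S$ is cancellative and no torsion order of $S$ is zero in $k$. In particular, in characteristic $0$ this holds exactly for the cancellative semigroups, and in characteristic $p>0$ it holds for a group exactly when the group has no elements of order $p$.
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition~\ref{pr:key}(iii) and necessary by Examples~\ref{ex:cancel} and~\ref{ex:torsion}. For the last assertion, combine Lemma~\ref{le:group} with Cauchy's theorem.
\end{proof}

\subsection{Group graded rings}\label{se:groups}

We first record the extension of Theorem~\ref{th:CM} to arbitrary groups. For strongly graded rings, it is due to Passman \cite{Pas84}.

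\begin{corollary}
Let $R$ be a graded semiprime ring, graded by a group $G$. If $R$ has no additive $|N|$-torsion for any finite subgroup $N$ of $G$, then $R$ is semiprime.
\end{corollary}
\begin{proof}
Let $k$ be obtained from $\Z$ by inverting the orders of the finite subgroups of $G$. Then $R$ embeds in $k\ot_\Z R$, which is again graded semiprime and hence semiprime by Proposition~\ref{pr:key}(ii). If $aRa=0$, then $a(k\ot_\Z R)a=0$, so $a=0$.
\end{proof}

For groups, Proposition~\ref{pr:torsion} does not require a doubling sequence. This gives control over nilpotent ideals themselves.

\begin{theorem}\label{th:nilpotent}
Given $k$ and $m,n\in\N$, there exists $\ell\in\N$ with the following property. Let $G$ be a group whose finite subgroups have orders invertible in $k$, and let $R$ be a $G$-graded $k$-algebra. If $a\in R$ has $m$ components and $(aR)^na=0$, then $(eR)^\ell e=0$ for every component $e$ of $a$. In particular, the sum of all nilpotent ideals of $R$ is homogeneous.
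\end{theorem}
\begin{proof}
Suppose that there is no such $\ell$. Then for each $i\in\N$ we find $G_i$, $R_i$, $a_i$ as in the statement, a component $e_i$ of $a_i$ and homogeneous elements $r_{i,1},\ldots,r_{i,i}\in R_i$ such that $e_ir_{i,1}e_i\cdots r_{i,i}e_i\neq0$. Let $G=\prod_\Uu G_i$ be the ultraproduct. Having a subgroup of a given finite order is a first order property, so the finite subgroups of $G$ have orders invertible in $k$. For $g=(g_i)\in G$, put $R_g=\prod_\Uu(R_i)_{g_i}$. The sum of these submodules of $\prod_\Uu R_i$ is direct, and it is a $G$-graded $k$-algebra $R$. The element $a=(a_i)$ lies in $R$ and satisfies $(aR)^na=0$, and $e=(e_i)$ is one of its components. The elements $r_j=(r_{i,j})_i$ are homogeneous, and $er_1e\cdots r_je\neq0$ for all $j$.

Apply Section~\ref{se:limit} to these data, with $L$ the set of components of $a$. By Proposition~\ref{pr:limit} we have $(\bar a\bar R)^n\bar a=0$, so $\bar a\in\beta(\bar R)$, and $\bar e$ is a component of $\bar a$. By Proposition~\ref{pr:torsion}, the torsion orders of $T$ are invertible in $k$. So $\bar e\in\beta(\bar R)$ by Proposition~\ref{pr:key}(iii), and $\bar e$ is nilpotent. This is impossible, since every $x_e^{\,j}(X)$ is a factor of one of the nonzero products above.

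The last assertion follows because $a$ generates a nilpotent ideal if and only if $(aR)^na=0$ for some $n$.
\end{proof}

\begin{corollary}\label{co:idempotent}
Let $R$ be a ring graded by a torsion-free group. Then every central idempotent of $R$ lies in $R_1$.
\end{corollary}
\begin{proof}
Let $f$ be a central idempotent and $f_1$ its projection on $R_1$. If $P$ is a minimal prime ideal, then $R/P$ is a graded ring by Theorem~\ref{th:main}. A nonzero central idempotent of a prime ring is a unit element, and the unit element of a group graded ring has trivial degree. So $f-f_1\in P$ for every such $P$, that is, $f-f_1\in\beta(R)$. In particular, $f_1$ is idempotent modulo the nil ideal $R_1\cap\beta(R)$ of $R_1$, and it can be lifted to an idempotent $f'\in R_1$. The difference $f-f'$ lies in $\beta(R)$, so it is nilpotent. Since $f$ and $f'$ are commuting idempotents, we also have $(f-f')^3=f-f'$. Hence $f=f'$.
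\end{proof}

\section*{Conclusions and future directions}

Theorems~\ref{th:main} and~\ref{th:field} show that the two constructions of Section~\ref{se:prelim} account for all semigroups that admit a graded ring with inhomogeneous prime radical. For groups, the unique product property thus plays no role, and only the finite subgroups matter.

Our results do not cover the Levitzki radical or the upper nil radical, so they do not answer the question of \cite{Smo} about the latter. The reason is visible in Proposition~\ref{pr:limit}: a relation passes to the limit algebra because it holds no matter which homogeneous elements are inserted between its factors. In a locally nilpotent ideal, the number of factors needed to obtain zero depends on the inserted elements, and our construction does not keep these within a finite set.

The bound $\ell$ in Theorem~\ref{th:nilpotent} comes from a compactness argument, and we have no estimate for it in terms of $m$ and $n$.

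Finally, an algebra graded by a group $G$ is the same thing as a comodule algebra over the Hopf algebra $kG$. In this language, Theorem~\ref{th:field} says that in characteristic zero the prime radical of a $kG$-comodule algebra is a subcomodule. It would be interesting to know whether the limit construction has an analogue for other infinite dimensional cosemisimple Hopf algebras.

\end{document}
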